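\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\e}{\epsilon}
\newcommand{\s}{\sigma}
\newcommand{\nn}{\nonumber\\}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cR}{{\cal R}}
\allowdisplaybreaks

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Asymptotic Freedom of Higher Derivative Quantum Gravity
with a Shift-Symmetric Scalar}

\vspace{8mm}
{\bf Abstract}
\end{center}

Four-derivative gravity with a shift-symmetric four-derivative scalar is known to be
renormalizable in four dimensions, and has been proposed as a Euclidean theory in which
time is emergent. We derive all of its one-loop beta functions, graviton loops included,
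and show that it is asymptotically free for an open set of couplings at every finite loop
order. The ultraviolet attractor is found in closed form. At one loop, an open subset of
these trajectories admits gravitons with a Lorentzian dispersion relation at long distances.

\section{Introduction}

A field theory of gravity can be followed perturbatively to arbitrarily short distances
only if it is renormalizable and its couplings stay small. Curvature-squared gravity has
both properties~\cite{Stelle,FT,AB}, at the price of a ghost.
Mukohyama proposed to evade the ghost by taking the metric to be Euclidean and letting time
emerge from the gradient of a scalar with shift symmetry and a four-derivative kinetic
term~\cite{Muk}. Muneyuki and Ohta proved that this theory is renormalizable~\cite{MO}.
They left open whether it is asymptotically free, and whether its flow is compatible with
the desired behavior at low energy.

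Several parts of this problem have been studied. Renormalizability is now understood for
a wide class of gauge theories in background gauges~\cite{BBHSS}. Feng, Mukohyama and
Carloni found the classical conditions under which the graviton of this model has
a Lorentzian dispersion relation~\cite{FMC}. The four-derivative scalar has been
renormalized in an external metric at one loop~\cite{EJOS}, and in flat
space~\cite{SSVZ,Ts,Holdom} up to three loops~\cite{ABHT}. With a quantized metric,
the beta functions are known for two-derivative matter~\cite{SS1,SS2}. Graviton corrections
have been computed for the anomaly-induced action of the conformal factor~\cite{Ham},
and four-derivative scalars have recently been used to modify the running of Weyl-gauged
gravity~\cite{BCPZ}.

To our knowledge, the graviton contributions to the scalar couplings of the theory
of~\cite{Muk,MO} have not been computed. They are essential for the question at hand.
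In flat space the positive coupling of $(\pa\phi)^4$ has a Landau pole~\cite{Ts}, and
we shall see that graviton loops generically produce this coupling even when it is
initially absent.

In this paper we obtain the one-loop running of every coupling of the four-dimensional
theory. We then show that an open set of initial couplings is asymptotically free, so that
no tuning is needed, and that higher loops do not change this conclusion. Apart from
the Euler term, the action on these trajectories approaches a sum of three squares,
\begin{equation}
\frac{1}{2\la}C_{\mu\nu\rho\s}^2+\frac{1}{2x_*\la}\Big[\frac R6-\rho_*\la(\nabla\phi)^2\Big]^2
+\frac12(\Box\phi)^2,\qquad
x_*=\frac{44+\sqrt{109}}{36},\quad \rho_*=\frac{11-\sqrt{109}}{24},
\label{main}
\end{equation}
with $\la\simeq 6\pi^2/(5\ln\mu)$. In contrast, the theory with a Weyl-invariant scalar
kinetic term always has a one-loop Landau pole. Finally we exhibit asymptotically free
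trajectories on which the graviton is Lorentzian at long distances.

The calculation is short enough to be given in full. As in~\cite{Ham}, we split the metric
into a conformal factor and a transverse traceless tensor, so that the ghosts decouple.
We then choose backgrounds on which the fluctuation operator has constant coefficients.

\section{Higher Derivative Gravity at One Loop}

We work in four dimensions with Euclidean signature, and write $J=R/6$ and
$X=g^{\mu\nu}\pa_\mu\phi\pa_\nu\phi$. The general parity-even action with at most four
derivatives that is invariant under $\phi\to\pm\phi+{\rm const}$ is
$S=\int d^4x\sqrt g\,\cL$, with
\begin{align}
\cL&=\frac{1}{2\la}C^2+\theta E+\frac K2J^2+BJX+\frac G2X^2
+\frac y2(\Box\phi)^2+\frac w2\cP-M^2J+m^2X+\Lambda ,\nn
\cP&=(\Box\phi)^2-2R^{\mu\nu}\pa_\mu\phi\pa_\nu\phi+\frac23RX .
\label{action}
\end{align}
Here $C^2$ is the square of the Weyl tensor and $E$ is the Euler density.
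The integral of $\sqrt g\,\cP$ is the Weyl-invariant Paneitz action. The coefficients
$Z_1,\ldots,Z_4$ of~\cite{MO} correspond to $B/6+w/3$, $-w$, $G/2$ and $(y+w)/2$.

We assume $\la>0$, $K\neq0$ and $y+w>0$, and normalize $\phi$ so that $y+w=1$. We also define
\begin{equation}
\e=\frac1K,\quad r=\e B,\quad f=G-\e B^2,\quad \Sigma=B+y,\quad Q=y^2+(2B-y)^2 .
\end{equation}
The terms with $K$, $B$ and $G$ then add up to $(J+rX)^2/2\e+fX^2/2$.

We use minimal subtraction, and a dot denotes $d/dt$ with $t=\ln\mu/16\pi^2$.
The one-loop divergence $[16\pi^2(4-D)]^{-1}\int\!\sqrt g\,F$ has the form of
the action~\cite{MO,BBHSS}:
\begin{equation}
-F=b_CC^2+b_EE+\frac{b_K}2J^2+b_BJX+\frac{b_G}2X^2+\frac{b_y}2(\Box\phi)^2+\frac{b_w}2\cP
-b_MJ+b_mX+b_\Lambda .
\label{F}
\end{equation}
At fixed fields $\dot\cL=-F$. The normalization of $\phi$ changes at the rate
$\eta=b_y+b_w$.

\subsection{Quadratic action}

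Around a conformally flat background $e^{2\s}\delta_{\mu\nu}$ we put
\begin{equation}
g_{\mu\nu}=e^{2\omega}\hat g_{\mu\nu},\quad \omega=\s+s,\quad \hat g=e^h,\quad
\phi=\bar\phi+\chi,\qquad h_{\mu\mu}=0,\quad \pa_\mu h_{\mu\nu}=0 .
\label{split}
\end{equation}
The last equation is the gauge condition. Its Faddeev-Popov operator contains neither $\s$
nor $\bar\phi$, so the ghosts do not contribute. Since $\det\hat g=1$, we have
\begin{align}
\cJ&\equiv e^{2\omega}J=\tfrac16\hat R-\pa_\mu(\hat g^{\mu\nu}\pa_\nu\omega)
-\hat g^{\mu\nu}\pa_\mu\omega\pa_\nu\omega ,\nn
\cX&\equiv e^{2\omega}X=\hat g^{\mu\nu}\pa_\mu\phi\pa_\nu\phi ,\nn
\cD&\equiv e^{2\omega}\Box\phi=\pa_\mu(\hat g^{\mu\nu}\pa_\nu\phi)
+2\hat g^{\mu\nu}\pa_\mu\omega\pa_\nu\phi .
\end{align}
With $\cong$ denoting equality up to total derivatives, the action density is
\begin{equation}
\sqrt g\,\cL\cong\frac{\hat C^2}{2\la}+\frac K2\cJ^2+B\cJ\cX+\frac G2\cX^2+\frac y2\cD^2
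+\frac w2\hat\cP+e^{2\omega}(m^2\cX-M^2\cJ)+\Lambda e^{4\omega}.
\label{flat}
\end{equation}

We first omit $M^2$, $m^2$ and $\Lambda$, and take
\begin{equation}
\s=u_\mu x^\mu,\qquad \bar\phi=v_\mu x^\mu
\label{lin}
\end{equation}
with constant $u$ and $v$. On this background
\begin{equation}
\sqrt g\,\cL=\frac K2u^4-Bu^2v^2+\frac G2v^4+2y(u\cdot v)^2 ,
\label{tree}
\end{equation}
so it determines $b_K$, $b_B$, $b_G$ and $b_y$. Total derivatives cause no ambiguity,
because any current built from derivatives of $\s$ and $\bar\phi$ is constant.

Let $h_{uv}=h_{\mu\nu}u_\mu v_\nu$, and similarly for other contractions. The terms of
first and second order in the fluctuations are
\begin{align}
\cJ_1&=-\pa^2s-2u\cdot\pa s+h_{uu}, &
\cJ_2&\cong-\tfrac1{24}(\pa h)^2-(\pa s)^2-\tfrac12(h^2)_{uu},\nn
\cX_1&=2v\cdot\pa\chi-h_{vv}, &
\cX_2&\cong(\pa\chi)^2+\tfrac12(h^2)_{vv},\nn
\cD_1&=\pa^2\chi+2u\cdot\pa\chi+2v\cdot\pa s-2h_{uv}, &
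\cD_2&\cong2\pa s\cdot\pa\chi+(h^2)_{uv}.
\end{align}
We have used $\hat R\cong-\frac14(\pa h)^2$ to this order, and likewise
$\hat C^2\cong\frac12(\pa^2h)^2$. For the Paneitz term we use the identity
\begin{equation}
\cP\cong2(\nabla_\mu\nabla_\nu\phi)^2-(\Box\phi)^2+4JX
\label{boch}
\end{equation}
for the metric $\hat g$. To first order
$\hat\nabla_\mu\hat\nabla_\nu\phi=\pa_\mu\pa_\nu\chi
-\frac12(\pa_\mu h_{\nu v}+\pa_\nu h_{\mu v}-v\cdot\pa h_{\mu\nu})$, so that
\begin{equation}
\hat\cP_2\cong(\pa^2\chi)^2+(\pa_\mu h_{\nu v})^2+\tfrac12(v\cdot\pa h_{\mu\nu})^2
-\tfrac16v^2(\pa h)^2 .
\end{equation}
With $p=Bv^2-Ku^2$ and $q=Gv^2-Bu^2$, the quadratic action is given by
\begin{align}
2\cL_2={}&\frac{(\pa^2h)^2}{2\la}+K\cJ_1^2+2B\cJ_1\cX_1+G\cX_1^2+y\cD_1^2+w\hat\cP_2\nn
&+2p\cJ_2+2q\cX_2+4y(u\cdot v)\cD_2 .
\label{quad}
\end{align}
For $u=0$, the lower derivative terms add to $2\cL_2$ the expression
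\begin{equation}
M^2\big[\tfrac1{12}(\pa h)^2-2(\pa s)^2\big]+2m^2(\cX_2+2s\cX_1+2v^2s^2)+16\Lambda s^2 .
\label{mass}
\end{equation}
The free propagators of $h$, $s$ and $\chi$ are $2\la\Pi/k^4$, $\e/k^4$ and $1/k^4$,
where $\Pi$ projects onto the five transverse traceless components.

\subsection{Gauge independence}

The gauge~\eqref{split} is not covariant with respect to the background metric, so its use
must be justified. Let $\varphi^i$ denote all fluctuations, $\cR^i_\alpha$ the generators of
diffeomorphisms, and $\cF\varphi=0$ the gauge condition. Under $\cF\to\cF+\delta\cF$
the gauge slice moves by $\varphi\to\varphi-\cR\xi$, where
$\xi=(\cF\cR)^{-1}\delta\cF\varphi$. The Jacobian cancels against the change of
the ghost determinant. Differentiating the identity $S_{,i}\cR^i_\alpha=0$, we obtain
the standard formula~\cite{BV}
\begin{equation}
\delta\Gamma^{(1)}=S_{,i}\,\langle\cR^i_{\alpha,j}\,\varphi^j\xi^\alpha\rangle .
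\label{gauge}
\end{equation}
At large loop momentum $\cR_{,j}$ grows at most as $k$, while $(\cF\cR)^{-1}$ falls as
$k^{-2}$ and the propagator as $k^{-4}$.

Now consider the conditions $\pa_\mu h_{\mu\nu}+a\,\pa_\mu\s\,h_{\mu\nu}=0$. They join our
gauge, $a=0$, to the background-covariant gauge $\nabla_\mu h^\mu{}_\nu=0$, which is $a=4$.
Along this family $\delta\cF$ contains no derivative of the fluctuation. The integrand
of~\eqref{gauge} therefore falls as $k^{-5}$, and the divergence is independent of $a$.
In particular it has the covariant form~\eqref{F}.

For a change of covariant gauge in which $\delta\cF$ contains one derivative,
\eqref{gauge} diverges logarithmically. By dimensions and shift symmetry, the divergent
part can only generate a constant rescaling of the metric and a constant shift of $\phi$.
The same is true for a change in the parametrization of the metric, which adds $S_{,i}$
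times a propagator at coincident points. The four-derivative action is invariant under
both transformations. Hence the beta functions of the dimensionless couplings are gauge
independent, as in pure gravity~\cite{FT,AB}. Among the dimensionful couplings this holds
for the ratios $m^2/M^2$ and $\Lambda/M^4$.

\subsection{Divergences}

Assign weight one to $u$ and $v$, two to $M^2$ and $m^2$, and four to $\Lambda$.
For a fluctuation operator $H(k)$ with constant coefficients, $\sqrt g\,F$ is
the weight-four part of $\ln\det H(n)$, averaged over unit vectors $n$.
Put $\alpha=n\cdot u$ and $\beta=n\cdot v$. All the averages follow from
\begin{equation}
\langle\alpha\beta\rangle=\tfrac14\,u\cdot v,\qquad
\langle\alpha^2\beta^2\rangle=\tfrac1{24}\big[u^2v^2+2(u\cdot v)^2\big],
\label{av}
\end{equation}
and from the fact that $\langle\Pi\rangle$ is $5/9$ times the projector onto symmetric
traceless tensors.

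First consider the $(s,\chi)$ block of~\eqref{quad}. Its entries are
\begin{equation}
H_{ss}=K(1+A_1),\quad H_{\chi\chi}=1+A_2,\quad
H_{s\chi}=2i\Sigma\beta+4[y\,u\cdot v+(y-B)\alpha\beta],
\end{equation}
where
\begin{equation}
A_1=4\alpha^2+2u^2+\e(4y\beta^2-2Bv^2),\qquad A_2=4y\alpha^2-2Bu^2+G(4\beta^2+2v^2).
\end{equation}
With $A_3=4\e\Sigma^2\beta^2$, this block contributes
\begin{equation}
F_0=\Big\langle-\tfrac12(A_1^2+A_2^2+A_3^2)+A_3(A_1+A_2)
-16\e\,[y\,u\cdot v+(y-B)\alpha\beta]^2\Big\rangle .
\label{F0}
\end{equation}

Next, the tensor block is $1/2\la+\cM+\cN$, where the parts of weight two and four are
\begin{align}
h\cM h&=\Big[-\frac p{12}+w\Big(\frac{\beta^2}2-\frac{v^2}6\Big)\Big]h_{\mu\nu}^2+w(h^2)_{vv},\nn
h\cN h&=Kh_{uu}^2-2Bh_{uu}h_{vv}+Gh_{vv}^2+4yh_{uv}^2\nn
&\quad-p(h^2)_{uu}+q(h^2)_{vv}+4y(u\cdot v)(h^2)_{uv}.
\end{align}
The mixing between the two blocks begins at weight two, with the terms
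$2s\,T^s_{\mu\nu}h_{\mu\nu}+2\chi\,T^\chi_{\mu\nu}h_{\mu\nu}$, where
$T^s_{\mu\nu}=Ku_\mu u_\nu-Bv_\mu v_\nu$ and $T^\chi_{\mu\nu}=2y\,u_{(\mu}v_{\nu)}$.
The rest of the determinant is thus
\begin{equation}
F_2=\big\langle2\la\,{\rm tr}\,\cN-2\la(\e|\Pi T^s|^2+|\Pi T^\chi|^2)
-2\la^2\,{\rm tr}\,\cM^2\big\rangle .
\end{equation}
To diagonalize $\cM$, classify $h$ by its helicity under the rotations that fix $n$ and $v$.
For helicity $\pm2$, $\pm1$ and $0$, the ratio $(h^2)_{vv}/h_{\mu\nu}^2$ is $0$, $\frac12$ and
$\frac23$ times $v^2-\beta^2$. The eigenvalues of $\cM$ are therefore
\begin{equation}
-\frac p{12}+w\Big(\frac{\beta^2}2-\frac{v^2}6\Big),\qquad
-\frac p{12}+\frac{wv^2}3,\qquad
-\frac p{12}+w\Big(\frac{v^2}2-\frac{\beta^2}6\Big),
\label{eig}
\end{equation}
with multiplicities 2, 2 and 1. Averaging, we find
\begin{align}
F_2={}&\tfrac56\la fv^4+\tfrac{10}9\la yw\,[2u^2v^2+(u\cdot v)^2]
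+\tfrac52\la\,[Ku^4-2Bu^2v^2+Gv^4+4y(u\cdot v)^2]\nn
&-\la^2\big[\tfrac5{72}p^2-\tfrac{25}{72}pwv^2+\tfrac{15}{16}w^2v^4\big].
\label{F2}
\end{align}
Comparison of $-(F_0+F_2)$ with~\eqref{tree} now gives
\begin{align}
b_K={}&10+Q-5\la K+\tfrac5{36}\la^2K^2,\nn
b_B={}&(\e+G)(6B-\tfrac83y)+\e\Sigma^2(\tfrac83+\tfrac23y-2B)-\tfrac23\e(y-B)^2\nn
&+\tfrac{20}9\la yw-5\la B+\tfrac5{72}\la^2K(2B-5w),\nn
b_G={}&10G^2-8\e\Sigma^2G+\e^2[2\Sigma^4-4\Sigma^2(y-B)+Q]\nn
&-\tfrac53\la f-5\la G+\la^2(\tfrac5{36}B^2-\tfrac{25}{36}Bw+\tfrac{15}8w^2),\nn
b_y={}&\tfrac23y\,[G+\e(1-\Sigma^2+18y-10B)]-\tfrac59\la y(10-y).
\label{b4}
\end{align}

To find $\eta$ we take $\s=0$ and compute the two-point function of $\bar\phi$ at momentum
$\ell$, for which $F=-\frac12\eta(\pa^2\bar\phi)^2$. The terms of~\eqref{flat} that are linear
in $s$ and quadratic in $\phi$ are
$-B\,\pa^2s\,(\pa\phi)^2+2y\,\pa^2\phi\,\pa s\cdot\pa\phi$. If $s$ carries momentum $k$,
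they give the vertex
\begin{equation}
W=2\big[\Sigma\,k^2\,k\cdot\ell+(B-y)k^2\ell^2+2y(k\cdot\ell)^2\big].
\end{equation}
The $s\chi$ loop is the term of order $\ell^4$ in $-\e\langle W^2/(k+\ell)^4\rangle$ at $k=n$,
which is
\begin{equation}
-4\e\big[\Sigma^2-2\Sigma B+(B^2-By+\tfrac12y^2)\big]\ell^4=-\e(6y^2-4By)\ell^4 .
\end{equation}
For the loops with $h$ we use $\hat R_{\mu\nu}=-\frac12\pa^2h_{\mu\nu}$ at first order,
and integrate by parts with the help of transversality. The terms of $2\cL_2$ that give
a logarithmic divergence are
\begin{equation}
-2(1+w)\,\pa^2\chi\,h_{\mu\nu}\pa_\mu\pa_\nu\bar\phi+(h_{\mu\nu}\pa_\mu\pa_\nu\bar\phi)^2
+\pa^2\bar\phi\,(h^2)_{\mu\nu}\pa_\mu\pa_\nu\bar\phi .
\end{equation}
The other $h\chi$ terms have at least three derivatives on $\bar\phi$, and the other tadpoles
have only power divergences. The three terms contribute
$2\la[-\frac5{12}(1+w)^2+\frac5{12}+\frac54]\ell^4$. Hence
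\begin{equation}
\eta=12y^2\e-8yr-\tfrac53y(4-y)\la .
\label{eta}
\end{equation}

We turn to the terms without $\phi$. For $\bar\phi=0$, the field $\chi$ does not mix with
the metric. We use the known divergence of the scalar operator
$\Box^2+\nabla_\mu V^{\mu\nu}\nabla_\nu+U$ on an arbitrary background~\cite{FT,BV},
\begin{equation}
-F\cong\frac{C^2}{60}-\frac E{180}+\frac{R^2}{36}-\frac{R_{\mu\nu}V^{\mu\nu}}6
+\frac{RV^\mu_\mu}{12}+\frac{(V^\mu_\mu)^2}{48}+\frac{V_{\mu\nu}V^{\mu\nu}}{24}-U .
\label{hk}
\end{equation}
For $\chi$ we have $V^{\mu\nu}=2wR^{\mu\nu}-2[(2w+B)J+m^2]g^{\mu\nu}$ and $U=0$, so that
\begin{equation}
-F_\chi=\Big(\frac{y^2}{12}-\frac1{15}\Big)C^2+\Big(\frac7{90}-\frac{y^2}{12}\Big)E
+\frac Q2J^2+2(2B-y)m^2J+2m^4 .
\label{Fchi}
\end{equation}
Pure gravity contributes $133/20$ to $b_C$ and $-196/45$ to $b_E$~\cite{FT,AB}. Therefore
\begin{equation}
b_C=\frac{79+y^2}{12},\qquad b_E=-\frac{77}{18}-\frac{y^2}{12}.
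\label{bC}
\end{equation}

Finally we compute the lower derivative terms in the gauge~\eqref{split}.
For $\bar\phi=0$ and any $\s$, the operator of $s$ is $K$ times that in~\eqref{hk}, with
$V^{\mu\nu}=2(J+\e M^2)g^{\mu\nu}$ and $U=\e(16\Lambda-4M^2J)$. It adds
$10\e M^2J+2\e^2M^4-16\e\Lambda$ to $-F$.
For the $h$ loop we write the Einstein term as
$-M^2e^{2\omega}(\hat R/6+\hat g^{\mu\nu}\pa_\mu\omega\pa_\nu\omega)$.
Its tadpole adds $\frac52\la M^2J$ to $-F$, and the term with ${\rm tr}\,\cM^2$ becomes
$\frac5{72}\la^2(KJ-M^2)^2$. The mixing of $s$ and $h$ involves $M^2$ only at weight
higher than four.

The coefficient $b_m$ follows from~\eqref{mass}. In~\eqref{F0} we shift $A_1$ by $-2\e M^2$ and
$A_2$ by $2m^2$, and add the new weight-four terms $\e m^2(4v^2-16\Sigma\beta^2)$ from
$H_{ss}$ and $|H_{s\chi}|^2$. We also replace $p$ by $p-M^2$ in $\cM$, and $q$ by $q+m^2$ in
$\cN$. Together with~\eqref{Fchi}, these contributions give
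\begin{align}
b_M&=\big(\tfrac5{36}\la^2K-\tfrac52\la-10\e\big)M^2-2(2B-y)m^2,\nn
b_m&=\big[6G-2\e(\Sigma^2-2\Sigma+2)-\tfrac52\la\big]m^2
+\big[2\e^2(\Sigma^2+2B-y)-\tfrac5{72}\la^2(2B-5w)\big]M^2,\nn
b_\Lambda&=\big(\tfrac5{72}\la^2+2\e^2\big)M^4+2m^4-16\e\Lambda .
\label{b2}
\end{align}
All the coefficients in~\eqref{F} are now determined.

\subsection{Beta functions}

We rescale $\phi$ along the flow so as to keep $y+w=1$. With $b_r=\e(b_B-rb_K)$, we then have
\begin{equation}
\dot\e=-\e^2b_K,\quad \dot y=b_y-\eta y,\quad \dot r=b_r-\eta r,\quad
\dot f=b_G-r^2b_K-2Bb_r-2\eta f .
\end{equation}
We insert~\eqref{b4}, \eqref{eta} and~\eqref{bC}, and put $G=f+\e B^2$ and $B=r/\e$.
All negative powers of $\e$ cancel, and the result is
\begin{align}
\dot\la={}&-\kappa\la^2,\qquad \kappa=\tfrac16(79+y^2),\nn
\dot\e={}&-\tfrac5{36}\la^2+5\la\e-(10+y^2)\e^2-(2r-y\e)^2,\nn
\dot y={}&\tfrac23yf+yw\big[\tfrac23(1+19y)\e-\tfrac{20}3r-\tfrac59(10-3y)\la\big],\nn
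\dot r={}&-\eta r+f(6r-\tfrac83y\e)\nn
&+w\big[2r^2-\tfrac43(3-2y)\e r-\tfrac23y(y+4)\e^2+\tfrac{20}9y\la\e-\tfrac{25}{72}\la^2\big],\nn
\dot f={}&10f^2-f\big(2\eta+8y^2\e+\tfrac{32}3yr+\tfrac{20}3\la\big)\nn
&+w\big[(2-\tfrac{22}3y)r^2+\tfrac43y(1-5y)\e r+2y^2w\e^2-\tfrac{40}9y\la r
+\tfrac{15}8w\la^2\big].
\label{beta}
\end{align}
The beta functions of $\theta$, $M^2$, $m^2$ and $\Lambda$ are $b_E$, $b_M$, $b_m-\eta m^2$ and
$b_\Lambda$.

Several known results follow as special cases. If the scalar contribution $Q$ is removed from
$b_K$, the coupling $\xi=72\e$ of $R^2/\xi$ obeys
$\dot\xi=-10\la^2+5\la\xi-\frac5{36}\xi^2$. This is the result of Avramidi and
Barvinsky~\cite{AB}, which we did not use as input. The term $Q$ itself has been obtained in
two ways, in~\eqref{b4} and in~\eqref{Fchi}. For $\la=\e=r=0$ we recover the flat space
equation $\dot f=10f^2$~\cite{SSVZ,Ts}. For $y=0$ we have $\eta=0$, in agreement with
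the cancellation found for the Paneitz action in~\cite{Ham}.

A further check tests the new terms. By~\eqref{beta}, the surface $w=f=0$ is invariant,
and on it
\begin{equation}
\dot\la=-\tfrac{40}3\la^2,\quad
\dot\e=-\tfrac5{36}\la^2+5\la\e-12\e^2+4\e r-4r^2,\quad
\dot r=r(5\la-12\e+8r).
\label{surf}
\end{equation}
This can be derived independently, by doubling the two-field form of $R^2$ gravity used
in~\cite{SS2,ABHT}. Put $r=-c^2$ and $\Omega_\pm=e^{\pm c\phi}$, so that
$(-\Box+J)\Omega_\pm=(J+rX\mp c\Box\phi)\Omega_\pm$. Eliminating $\psi_\pm$ from
\begin{equation}
\sum_\pm\psi_\pm(-\Box+J)\Omega_\pm
-\frac\e2(\psi_+\Omega_++\psi_-\Omega_-)^2+\frac r2(\psi_+\Omega_+-\psi_-\Omega_-)^2
\label{four}
\end{equation}
gives $(J+rX)^2/2\e+\frac12(\Box\phi)^2$. On this surface the theory is therefore Weyl gravity
with four conformally coupled two-derivative scalars, in the Weyl gauge $\Omega_+\Omega_-=1$.
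For $N$ such scalars $\Phi_a$ with a quartic potential ${\cal U}$, it is known that~\cite{FT,SS2}
\begin{equation}
\dot\la=-\Big(\frac{199}{15}+\frac N{60}\Big)\la^2,\qquad
\dot{\cal U}=\frac12{\cal U}_{,ab}\,{\cal U}^{,ab}+5\la\,{\cal U}+\frac5{288}\la^2(\Phi_a\Phi^a)^2,
\end{equation}
where indices are contracted with the matrix of the kinetic term. Applied to~\eqref{four},
these equations reproduce~\eqref{surf} exactly.

\subsection{Asymptotic freedom}

We introduce the ratios
\begin{equation}
x=\frac\e\la,\qquad \rho=-\frac r\la,\qquad z=\frac f\la,\qquad \vartheta=\la\theta ,
\end{equation}
and let a prime denote $d/d\tau$, where $d\tau=\la\,dt$. After the rescaling
$\phi\to\phi/\sqrt\la$, the four-derivative action is $1/\la$ times a functional that depends
only on $x$, $\rho$, $w$, $z$ and $\vartheta$. Thus $\la$ counts loops. The theory is
asymptotically free if $\la\to0$ while these five variables tend to finite limits with $x\neq0$.

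First we exclude two cases at one loop. If $K<0$, then $\dot K=b_K\geq10$, so $\e$ cannot stay
finite for all $t$. If $y=0$, so that the scalar kinetic term is Weyl invariant, then $y$
remains zero and
\begin{equation}
z'=10z^2+\tfrac{13}2z+\tfrac{15}8+2\rho^2 .
\end{equation}
Since $(13/2)^2<75$, no solution of this equation stays finite for all $\tau$. Because
$\la\propto e^{-79\tau/6}$, finite $\tau$ means finite $t$. Thus for $y=0$ there is a Landau
pole whatever the initial couplings.

Next, consider the invariant surface $w=z=0$, where
\begin{equation}
x'=-\tfrac5{36}+\tfrac{55}3x-12x^2-4x\rho-4\rho^2,\qquad
\rho'=\rho\,(\tfrac{55}3-12x-8\rho).
\label{plane}
\end{equation}
There are two fixed points with $\rho=0$, at $x_\pm=(55\pm\sqrt{2965})/72$.
For $\rho\neq0$ the fixed point conditions reduce to
\begin{equation}
x=\tfrac{55}{36}-\tfrac23\rho,\qquad 48\rho^2-44\rho+1=0 .
\end{equation}
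One solution is $(x,\rho)\approx(0.932,0.893)$. The other is the point
$(x_*,\rho_*)\approx(1.512,0.0233)$ given in~\eqref{main}, and we now show that it is
attractive in every direction.

Since the surface is invariant, the stability matrix is block triangular.
Its block along the surface is
\begin{equation}
\frac{\pa(x',\rho')}{\pa(x,\rho)}=
\begin{pmatrix}-12x_*+4\rho_*&-4x_*-8\rho_*\\-12\rho_*&-8\rho_*\end{pmatrix}.
\end{equation}
The trace $-12x_*-4\rho_*$ is negative and the determinant $16\rho_*(3x_*-8\rho_*)$ is
positive. At the fixed point $\eta/\la=\kappa=40/3$ and $\rho_*(x_*-\rho_*)=5/144$.
The transverse block obtained from~\eqref{beta} is then
\begin{equation}
\frac{\pa(w',z')}{\pa(w,z)}=
\begin{pmatrix}\frac{35}9-\frac{40}3x_*-\frac{20}3\rho_*&-\frac23\\[1mm]
\frac5{27}+\frac{40}9\rho_*&-20-8x_*+\frac{32}3\rho_*\end{pmatrix}
\approx\begin{pmatrix}-16.43&-0.667\\0.289&-31.85\end{pmatrix},
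\label{trans}
\end{equation}
which also has negative trace and positive determinant. The four eigenvalues are
approximately $-0.089$, $-18.15$, $-16.44$ and $-31.84$. The remaining equations
\begin{equation}
\la'=-\kappa\la,\qquad \vartheta'=-\kappa\vartheta+b_E
\end{equation}
have the fixed point $\la=0$, $\vartheta=-157/480$, and each adds the eigenvalue $-40/3$.

Hence the fixed point is asymptotically stable in the space of all six dimensionless
couplings, and its basin of attraction is open. In this basin $\la$ decays exponentially in
$\tau$, so $t=\int d\tau/\la$ runs to infinity and $\la t\to3/40$. The limiting action
is~\eqref{main}. Thus the theory is asymptotically free for an open set of couplings.

The conclusion persists at higher loops. The propagators are polynomial in $x$, and
the vertices are polynomial in $1/x$, $\rho$, $w$, $z$ and $\vartheta$. (The Euler term
can enter at higher loops through dimensional regularization.) The $L$-loop terms in
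$\la'/\la$, $x'$, $\rho'$, $w'$, $z'$ and $\vartheta'$ are therefore $\la^{L-1}$ times
functions that are smooth for $x\neq0$. For $L\geq2$ they do not move the fixed point, and
they change only the off-diagonal entries in the $\la$ column of the stability matrix.
Since $\la=0$ is invariant, the eigenvalues are unchanged. At every finite loop order there is
thus an open set of asymptotically free trajectories with the same limit.

The one-loop basin is not confined to the vicinity of the fixed point. It contains
a neighborhood of the whole region
\begin{equation}
w=z=0,\qquad x\geq1,\qquad 0<\rho\leq\tfrac45 .
\label{basin}
\end{equation}
Indeed, \eqref{plane} gives $x'>0$ on the edge $x=1$, $\rho'<0$ on the edge $\rho=4/5$, and
$x'<0$ for $x\geq55/36$. Orbits therefore stay in~\eqref{basin} and are bounded. Moreover
\begin{equation}
\pa_\rho(3x'+\rho')=\tfrac{55}3-24x-40\rho=\pa_x(x'+3\rho'),
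\end{equation}
so~\eqref{plane} is a gradient flow for a constant positive metric. Every bounded orbit
then converges to one of the four fixed points. Only $(x_*,\rho_*)$ and $(x_+,0)$ lie in
the closure of~\eqref{basin}. Near the latter $\rho'/\rho$ is close to $5/(36x_+)>0$, so it
cannot be reached from $\rho>0$.

The dimensionful couplings impose no further condition. By~\eqref{b2}, $M^2$ and $m^2/\la$
obey linear equations whose coefficients are $O(1/t)$ on these trajectories. They grow at most
as a power of $\ln\mu$, and so does $\Lambda$. Their values can be chosen freely at any one scale.

\subsection{Emergence of time}

The scenario of~\cite{Muk} calls for a positive action at short distances and a Lorentzian
graviton at long distances. We show that both can be arranged on asymptotically free
trajectories. Here we use the classical action with one-loop running couplings.

Since $w'$ and $z'$ vanish at $w=z=0$, the vector $(w',z')$ equals a continuous matrix
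times $(w,z)$. Near the fixed point this matrix is close to~\eqref{trans}. For $w>0$ we then
have $z'>0$ at $z=0$ and $(z-w)'<0$ at $z=w$, while $w'/w$ is bounded in between.
The wedge $0<z<w$ is therefore preserved by the flow near the fixed point.
Also $B=-\rho/x$ tends to a negative constant. Hence there is an open set of asymptotically
free trajectories on which
\begin{equation}
\e>0,\qquad f>0,\qquad 0<w<\min(\tfrac12,-B)
\label{wedge}
\end{equation}
at all scales above the initial one.

By~\eqref{boch}, the four-derivative Lagrangian without the Euler term is equivalent to
\begin{equation}
\frac{C^2}{2\la}+\Big(\frac12-w\Big)(\Box\phi)^2+w(\nabla_\mu\nabla_\nu\phi)^2
+\frac K2J^2+(B+2w)JX+\frac G2X^2 .
\end{equation}
This is non-negative under~\eqref{wedge}, because $KG-(B+2w)^2=Kf-4w(B+w)>0$.

Now take any scale $\mu$ on such a trajectory and choose
\begin{equation}
m^2=-Gv^2,\qquad \Lambda=\tfrac12Gv^4,\qquad M^2=(B+\Delta)v^2,\qquad -4w<\Delta<0,
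\end{equation}
with $\la v^2$ of order $\mu^2$. The first equation defines $v^2$, and the second is the usual
tuning of the cosmological constant. Flat space with $\bar\phi=v_\mu x^\mu$ is then a solution.
Let $\zeta=\cX_1-2v^2s$. In momentum space the sum of~\eqref{quad} and~\eqref{mass} becomes
\begin{align}
2\cL_2={}&h^\dagger\Big(\frac{k^4}{2\la}+k^2\cM\Big)h+K|k^2s+r\zeta|^2+f|\zeta|^2\nn
&-2\Delta v^2k^2|s|^2+y|\cD_1|^2+wk^4|\chi|^2 ,
\label{shell}
\end{align}
where $\cM$ has the eigenvalues~\eqref{eig} with $p=-\Delta v^2$. For helicity $0$ and
$\pm1$ these eigenvalues are at least $(4w+\Delta)v^2/12>0$. The quadratic form is thus
positive definite in these sectors for every $k\neq0$, and they contain no propagating wave.

For helicity $\pm2$ only the first term of~\eqref{shell} is present. In terms of the momenta
along and orthogonal to $v$, its kernel is
\begin{equation}
\frac{v^2}{12}\big[(4w+\Delta)k_\parallel^2-(2w-\Delta)k_\perp^2\big]+\frac{k^4}{2\la}.
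\end{equation}
Both coefficients in round brackets are positive. At long distances the two graviton modes
therefore obey a wave equation, with time along $v$ and a positive kinetic term.
These are the conditions on tensor modes found classically in~\cite{FMC}, and we have shown
that they can be met on an open set of asymptotically free trajectories.

\section{Conclusions}

We have determined the complete one-loop renormalization of the four-dimensional theory whose
renormalizability was proved in~\cite{MO}. The results are~\eqref{beta}, \eqref{eta},
\eqref{bC} and~\eqref{b2}. The flow has a fixed point of the coupling ratios that is
ultraviolet attractive in all directions, so the theory is asymptotically free on an open set
of couplings at every finite loop order. At one loop this set contains trajectories with
a non-negative four-derivative action, up to the Euler term. On them the mass parameters
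can be chosen so that the graviton is the only propagating wave around flat space.

We have not classified the fixed points away from the surface $w=f=0$, and other attractors
may exist. The analysis is perturbative and does not address non-Gaussian fixed points or
unitarity. The emergence of time has been established only for the quadratic action with
running couplings. Following the flow below the mass thresholds, and adding matter that
shares the light cone of the graviton, remain open problems.

\end{document}
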